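\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\g}{\mathfrak g}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lie}{\textnormal{Lie}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\aHol}{\alpha\textnormal{-H{\"o}l}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Support and density for Markovian rough paths]{Short proofs of the support and density theorems for Markovian rough paths}
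\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be the rough path associated to a uniformly subelliptic Dirichlet form with measurable coefficients. We give a short proof of the Chevyrev--Ogrodnik support theorem for $\X$ in $\alpha$-H{\"o}lder topology, for every $\alpha\in(0,1/2)$. It rests on Gaussian heat kernel bounds, Kolmogorov's criterion and the Markov property at fixed times, and it yields an explicit uniform lower bound. We also give a short proof of their density theorem, in a form which requires only H{\"o}rmander's condition on the driving vector fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $U_1,\ldots,U_d$ be the left-invariant vector fields which generate the free nilpotent group $G=G^N(\R^d)$. A measurable, uniformly elliptic field $a$ of symmetric matrices on $G$ determines a Dirichlet form
\begin{equation}\label{eq:form}
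\mathcal E^a(f,g)=\int_G\sum_{i,j=1}^d a^{i,j}(U_if)(U_jg)\,d\lambda\;,
\end{equation}
and with it a diffusion $\X$ on $G$. Although $\X$ need not be a semi-martingale, its trajectories are rough paths in the sense of Lyons~\cite{Lyons98}. One can therefore solve the rough differential equation (RDE)
\begin{equation}\label{eq:RDE}
d\Y_t=V(\Y_t)\,d\X_t\;,\quad \Y_0=y_0\in\R^e\;,
\end{equation}
for sufficiently regular vector fields $V=(V_1,\ldots,V_d)$. This construction is due to Friz and Victoir~\cite{FV08}, and extends those of Lyons--Stoica~\cite{LS99} and Lejay~\cite{Lejay06}.

Friz and Victoir described the support of $\X$ in $\alpha$-H{\"o}lder topology, first for $\alpha<1/6$~\cite{FV08} and then for $\alpha<1/4$~\cite{FV10}. The conjectured range $\alpha<1/2$ was reached by Chevyrev and Ogrodnik~\cite[Thm.~2.11]{CO18}, whose proof is the only one known to us. To show that $\X$ can stay close to the lift of a path $h$, they show that the translated rough path $T_{-h}(\X)$ can have small H{\"o}lder norm. This process is in general not Markov. They therefore develop a small-ball theorem for adapted processes, based on H{\"o}lder stopping times, and verify its hypotheses by estimating the cross-integrals of $\X$ and $h$.

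Our main purpose is to give a direct proof of their theorem (Theorem~\ref{thm:support}). We cut time into blocks of length $\eps$. On each block we ask that $\X$ finish within $\eps^{1/2}$ of the lift of $h$, and that its H{\"o}lder norm be of the typical order $\eps^{1/2-\alpha}$. Each block costs a fixed factor in probability, and a path which meets all these requests is already close to the lift of $h$ in the H{\"o}lder metric. Neither translations nor stopping times appear.

Chaining small balls along a curve is a classical device from heat kernel theory (see~\cite{FS86}). Imposing a H{\"o}lder bound block by block is taken from~\cite[Thm.~2.5]{CO18}, where all the balls have the same centre; see also~\cite{FJK} for H{\"o}lder small-ball estimates for the stochastic heat equation. The simplification comes from letting the centre move, so that the argument applies to $\X$ itself.

In Section~\ref{sec:density}, which is independent of Section~\ref{sec:support}, we turn to the second result of~\cite{CO18}, the existence of a density for the couple $(\X_t,\Y_t)$. In place of non-symmetric Dirichlet forms on manifolds we use one step of a high-order Euler scheme. The argument (Theorem~\ref{thm:density}) applies equally to $\Y_t$ alone under H{\"o}rmander's condition on $V$, which answers the question in~\cite[Rem.~3.11]{CO18}. To our knowledge this is new for measurable $a$. For smooth $a$ subject to a further non-degeneracy condition, Yang~\cite{Yang} obtained smooth densities by Malliavin calculus.

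The one-step method is that of Fournier--Printems~\cite{FP10} and Debussche--Romito~\cite{DR14}. We localise it as in Romito~\cite{Romito}, who also treats a hypoelliptic example. Approximating a hypoelliptic equation by a function of the truncated signature goes back at least to Kusuoka--Stroock~\cite{KS87}; see~\cite{GOT} for the case of fractional Brownian motion.

\subsection{Notation}\label{subsec:notation}

Let $N\ge2$ and $\Lambda\ge1$. Constants $C$ may change from line to line, and may always depend on $N$, $d$ and $\Lambda$. The facts recalled here can be found in~\cite[Ch.~7, 8, 16]{FV10}.

We regard $G=G^N(\R^d)$ and its Lie algebra $\g$ as subsets of the truncated tensor algebra $T^N(\R^d)$, which carries a Euclidean norm $|\cdot|$. The Carnot--Carath{\'e}odory norm $\norm{\cdot}$ on $G$ is symmetric, subadditive and homogeneous under dilations, and $d(x,y)=\norm{x^{-1}y}$. The norm $\norm g$ is equivalent to $\max_{1\le k\le N}|g^{(k)}|^{1/k}$, where $g^{(k)}$ is the level-$k$ component of $g$. In particular, on each bounded subset of $G$,
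\begin{equation}\label{eq:norms}
C^{-1}|g-1|\le\norm g\le C|g-1|^{1/N}\;.
\end{equation}
The Haar measure $\lambda$ is bi-invariant. We scale it so that closed balls have volume $\lambda(B(x,r))=r^Q$, with $Q$ the homogeneous dimension.

For $G$-valued paths we write $\x_{s,t}=\x_s^{-1}\x_t$ and, for an interval $I$,
\[
\norm{\x}_{\aHol;I}=\sup_{s<t\text{ in }I}\frac{\norm{\x_{s,t}}}{(t-s)^\alpha}\;,\qquad
d_{\aHol;I}(\x,\y)=\sup_{s<t\text{ in }I}\frac{d(\x_{s,t},\y_{s,t})}{(t-s)^\alpha}\;.
\]
For $h\in W^{1,2}=W^{1,2}([0,T],\R^d)$ we set $\norm h_{W^{1,2}}=\norm{\dot h}_{L^2}$, and write $S_N(h)$ for the lift of $h$ to $G$ started at the identity.

Let $\Xi(\Lambda)$ be the set of measurable maps from $G$ to the symmetric $d\times d$ matrices with spectrum in $[\Lambda^{-1},\Lambda]$. For $a\in\Xi(\Lambda)$, let $\Prob^{a,x}$ be the law of the diffusion $\X=\X^{a,x}$ associated to~\eqref{eq:form} and started at $x$. Its transition density satisfies the Gaussian bounds~\cite[Thm.~16.11]{FV10} (see also~\cite[Sec.~3.1]{FV08})
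\begin{equation}\label{eq:HK}
\frac{1}{Ct^{Q/2}}\exp\Big(\frac{-Cd(x,y)^2}{t}\Big)\le p(t,x,y)\le\frac{C}{t^{Q/2}}\exp\Big(\frac{-d(x,y)^2}{Ct}\Big)
\end{equation}
for all $t>0$ and $x,y\in G$, uniformly in $a\in\Xi(\Lambda)$.

The upper bound gives $\E^{a,x}[d(\X_s,\X_t)^q]\le C_q|t-s|^{q/2}$ for all $q\ge1$. Apply Kolmogorov's criterion, with $q$ large, to $(\X_{s+\eps u})_{u\in[0,1]}$ in the metric $\eps^{-1/2}d$. This shows that, for all $\alpha\in(0,1/2)$ and $q\ge1$,
\begin{equation}\label{eq:Kolm}
\E^{a,x}\big[\norm{\X}_{\aHol;[s,s+\eps]}^q\big]^{1/q}\le C_{\alpha,q}\,\eps^{1/2-\alpha}\;,
\end{equation}
uniformly in $a$, $x$, $s\ge0$ and $\eps>0$.

\section{Support theorem}\label{sec:support}

Throughout this section we fix $\alpha\in(0,1/2)$ and $T,R>0$, and set
\[
\kappa=\min\Big\{\frac12-\alpha,\frac1{2N}\Big\}\;.
\]

\subsection{From uniform to H{\"o}lder distance}

We begin with a deterministic estimate. It is a variant of the usual comparison between positions and increments of $G$-valued paths (cf.~\cite[Ch.~8]{FV10}).

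\begin{lemma}\label{lem:det}
Let $L>0$ and $\eps\in(0,T]$. Suppose that $\x,\y:[0,T]\to G$ satisfy
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\norm{\y_{s,t}}\le L|t-s|^{1/2}$ for all $s,t$;
\item $d(\x_t,\y_t)\le L\eps^{1/2}$ for all $t$;
\item $\norm{\x_{s,t}}\le L\eps^{1/2-\alpha}|t-s|^\alpha$ whenever $|t-s|\le\eps$.
\end{enumerate}
Then $d_{\aHol;[0,T]}(\x,\y)\le C_0\eps^\kappa$, where $C_0=C_0(L,\alpha,T)$.
\end{lemma}

\begin{proof}
For $r>0$ and $g,z\in B(1,r)$ we have
\begin{equation}\label{eq:conj}
\norm{g^{-1}zg}\le C\norm z^{1/N}r^{1-1/N}\;.
\end{equation}
Indeed, by dilation we may take $r=1$, and then~\eqref{eq:conj} follows from~\eqref{eq:norms} and the identity $g^{-1}zg-1=g^{-1}(z-1)g$.

Let $\tau=t-s>0$. If $\tau\le\eps$, then (i) and (iii) give
\[
d(\x_{s,t},\y_{s,t})\le\norm{\x_{s,t}}+\norm{\y_{s,t}}\le2L\eps^{1/2-\alpha}\tau^\alpha\;.
\]
If $\tau>\eps$, put $z_t=\y_t^{-1}\x_t$, so that $\y_{s,t}^{-1}\x_{s,t}=(\y_{s,t}^{-1}z_s^{-1}\y_{s,t})z_t$. By (i), (ii) and~\eqref{eq:conj} with $r=L\tau^{1/2}$,
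\[
d(\x_{s,t},\y_{s,t})\le CL(\eps/\tau)^{1/(2N)}\tau^{1/2}+L\eps^{1/2}\le CL\eps^\kappa\tau^{1/2-\kappa}\;.
\]
Since $\kappa\le1/2-\alpha$, both bounds are at most $CLT^{1/2-\alpha-\kappa}\eps^\kappa\tau^\alpha$.
\end{proof}

\subsection{Probability of one block}

\begin{lemma}\label{lem:block}
There exist $c\in(0,1)$ and $K>0$, depending only on $N,d,\Lambda,\alpha,R$, such that for all $a\in\Xi(\Lambda)$, $\eps>0$, and $x,y\in G$ with $d(x,y)\le(R+1)\eps^{1/2}$,
\[
\Prob^{a,x}\big[d(\X_\eps,y)\le\eps^{1/2}\,,\ \norm{\X}_{\aHol;[0,\eps]}\le K\eps^{1/2-\alpha}\big]\ge c\;.
\]
\end{lemma}

\begin{proof}
The ball $B(y,\eps^{1/2})$ has volume $\eps^{Q/2}$ and lies within distance $(R+2)\eps^{1/2}$ of $x$. By~\eqref{eq:HK}, it contains $\X_\eps$ with probability at least $2c:=C^{-1}e^{-C(R+2)^2}$. By~\eqref{eq:Kolm} and Markov's inequality, the H{\"o}lder bound fails with probability at most $C_{\alpha,1}/K$. Take $K=C_{\alpha,1}/c$.
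\end{proof}

\subsection{Support theorem for Markovian rough paths}

The following is~\cite[Thm.~2.11]{CO18}, with an explicit lower bound in place of a positive infimum.

\begin{theorem}\label{thm:support}
There exists $C=C(N,d,\Lambda,\alpha,T,R)$ such that for all $\gamma>0$, $x\in G$, $a\in\Xi(\Lambda)$, and $h\in W^{1,2}$ with $\norm h_{W^{1,2}}\le R$,
\begin{equation}\label{eq:main}
\Prob^{a,x}\big[d_{\aHol;[0,T]}(\X,S_N(h))<\gamma\big]\ge C^{-1}\exp\big(-C\gamma^{-1/\kappa}\big)\;.
\end{equation}
The support of $\X^{a,x}$ in $C^{\aHol}([0,T],G)$ equals the closure of $\{xS_N(h)\mid h\in W^{1,2}\}$.
\end{theorem}

\begin{proof}
The path $\y=xS_N(h)$ has the same increments as $S_N(h)$, and
\[
\norm{\y_{s,t}}\le\int_s^t|\dot h_u|\,du\le R(t-s)^{1/2}\;.
\]
Let $n\ge1$ and $\eps=T/n$, and take $c,K$ from Lemma~\ref{lem:block}. For $k=1,\ldots,n$ define
\[
A_k=\big\{d(\X_{k\eps},\y_{k\eps})\le\eps^{1/2}\,,\ \norm{\X}_{\aHol;[(k-1)\eps,k\eps]}\le K\eps^{1/2-\alpha}\big\}\;.
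\]
We have $d(\X_{(k-1)\eps},\y_{k\eps})\le(R+1)\eps^{1/2}$ on $A_{k-1}$, and also for $k=1$ because $\X_0=\y_0$. The Markov property and Lemma~\ref{lem:block} therefore give
\[
\Prob^{a,x}[A_1\cap\dots\cap A_n]\ge c^n\;.
\]

On this intersection, $\X$ and $\y$ satisfy the hypotheses of Lemma~\ref{lem:det} with $L=2K+R+1$. We have already checked (i). For (ii), if $t\in[(k-1)\eps,k\eps]$ then
\[
d(\X_t,\y_t)\le d(\X_t,\X_{k\eps})+d(\X_{k\eps},\y_{k\eps})+d(\y_{k\eps},\y_t)\le(K+1+R)\eps^{1/2}\;.
\]
Condition (iii) holds because an interval of length at most $\eps$ is covered by at most two consecutive blocks. Hence $d_{\aHol;[0,T]}(\X,\y)\le C_0(T/n)^\kappa$ with probability at least $c^n$. Taking $n=\lfloor T(C_0/\gamma)^{1/\kappa}\rfloor+1$ proves~\eqref{eq:main}.

As $R$ is arbitrary, the support contains every $xS_N(h)$, and so contains their closure. The other inclusion is the standard one: $\X$ is a.s.\ $\beta$-H{\"o}lder for $\beta\in(\alpha,1/2)$, and every $\beta$-H{\"o}lder path in $G$ is the $d_{\aHol;[0,T]}$-limit of its piecewise geodesic interpolations, which are lifts of Lipschitz paths~\cite[Ch.~8]{FV10}.
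\end{proof}

\begin{remark}
The proof in~\cite{CO18} passes through a lower bound $C^{-1}\exp(-C\gamma^{-2/(1-2\alpha)})$ for the probability that $\norm{T_h(\X)}_{\aHol;[0,T]}<\gamma$. We neither use nor reprove that intermediate estimate. For $\alpha\ge\frac12-\frac1{2N}$, however, \eqref{eq:main} gives the same exponent for the distance to $S_N(h)$ itself.

In this range the exponent cannot be improved. For $a$ the identity and $h=0$, the first level of $\X$ is a multiple of Brownian motion. With $n=\lfloor T\gamma^{-2/(1-2\alpha)}\rfloor$, the event in~\eqref{eq:main} forces its $n$ independent increments over blocks of length $T/n$ to have size at most $(T/n)^{1/2}$. The probability of this is exponentially small in $n$.
\end{remark}

\section{Density theorem}\label{sec:density}

In this section we fix $\alpha\in(1/3,1/2)$. Then $\X$ is the Lyons lift of its first two levels, and these levels determine the solution of any RDE driven by $\X$. For smooth vector fields $V=(V_1,\ldots,V_d)$, let $\Lie_yV$ be the span at $y$ of the $V_i$ and all their iterated brackets.

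\subsection{Two properties of the driving process}

The first property allows us to increase $N$ without changing the law of any RDE solution.

\begin{lemma}\label{lem:lift}
Let $M\ge N$, let $\pi:G^M(\R^d)\to G$ be the canonical projection, and let $\pi(\tilde x)=x$. Then $\pi(\X^{a\circ\pi,\tilde x})$ has the law of $\X^{a,x}$ for every $a\in\Xi(\Lambda)$.
\end{lemma}

\begin{proof}
For smooth $a$, the generator $L^a=\sum_{i,j}U_i(a^{i,j}U_j\,\cdot\,)$ satisfies $L^{a\circ\pi}(f\circ\pi)=(L^af)\circ\pi$. Both processes thus solve the martingale problem for $L^a$. Its solution is unique, since it corresponds to an SDE with smooth coefficients.

For general $a$, mollification gives smooth $a_n\in\Xi(\Lambda)$ with $a_n\to a$ a.e., and hence $a_n\circ\pi\to a\circ\pi$ a.e. We conclude because a.e.\ convergence of the coefficients within $\Xi(\Lambda)$ implies convergence in law of the diffusions (\cite[Thm.~16.28]{FV10}, \cite[Sec.~5]{FV08}).
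\end{proof}

The second property is an integrated form of the De Giorgi--Moser--Nash estimate on $G$ (see~\cite{Sturm96}, \cite[Sec.~3]{FV08}, \cite[Ch.~16]{FV10}). For the heat kernel, that estimate provides $\eta\in(0,1)$ and $C$, depending only on $N,d,\Lambda$, such that
\begin{equation}\label{eq:Nash}
|p(t,x,y')-p(t,x,y)|\le C\Big(\frac{d(y,y')}{r}\Big)^\eta\sup_{[t-4r^2,t+4r^2]\times B(y,2r)}p(\cdot,x,\cdot)
\end{equation}
whenever $d(y,y')<r$ and $4r^2<t$.

\begin{lemma}\label{lem:shift}
For all $\eps>0$, $b\in G$, and bounded measurable $F:G\to\R$,
\[
\big|\E^{a,x}[F(\X_{0,\eps}b)-F(\X_{0,\eps})]\big|\le C\norm F_\infty\big(\norm b\,\eps^{-1/2}\big)^\eta\;.
\]
\end{lemma}

\begin{proof}
We may assume that $\norm b<r:=\eps^{1/2}/4$, as the bound is otherwise trivial. By right-invariance of $\lambda$, the left-hand side is at most
\[
\norm F_\infty\int_G|p(\eps,x,yb^{-1})-p(\eps,x,y)|\,\lambda(dy)\;.
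\]
Since $d(y,yb^{-1})=\norm b$, the estimates~\eqref{eq:Nash} and~\eqref{eq:HK} bound the integrand by $C(\norm b/r)^\eta\eps^{-Q/2}e^{-d(x,y)^2/(C\eps)}$. Integrating in $y$ gives the claim.
\end{proof}

\subsection{Density for RDEs}

Let $W=(W_1,\ldots,W_d)$ be complete smooth vector fields on $\R^m$. By the orbit theorem~\cite[Ch.~5]{AS04}, the orbits of $W$ partition $\R^m$ into connected immersed submanifolds, to which the $W_i$ are tangent. By a smooth measure we mean one with a smooth positive density in every chart.

\begin{theorem}\label{thm:density}
Suppose that the solution of $d\ZZ_t=W(\ZZ_t)\,d\X_t$, $\ZZ_0=z_0$, a.s.\ does not explode. Let $\OO$ be the orbit of $z_0$, and suppose that $\Lie_zW=T_z\OO$ for all $z\in\OO$. Then for every $t>0$, $\ZZ_t$ lies in $\OO$ a.s., and its law is absolutely continuous with respect to any smooth measure on $\OO$.
\end{theorem}

\begin{remark}
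Let the vector fields $V$ in~\eqref{eq:RDE} be smooth and $\textnormal{Lip}^2$, as in~\cite{CO18}, so that $\Y$ does not explode. Identify $G$ with $\g$ through the logarithm. The choice $W_i=U_i+V_i$ on $G\times\R^e$ gives $\ZZ=(\X,\Y)$, and Theorem~\ref{thm:density} becomes~\cite[Thm.~3.4]{CO18}.

The choice $W=V$ shows that $\Y_t$ has a density on the orbit of $y_0$ as soon as $V$ satisfies H{\"o}rmander's condition there. This is the statement left open in~\cite[Rem.~3.11]{CO18}. As noted in that remark, its hypothesis is weaker than that of~\cite[Cor.~3.8]{CO18}.
\end{remark}

We first prove a version in a single chart. Let $V$ be smooth and compactly supported on $\R^e$. For $y\in\R^e$ and $g\in T^N(\R^d)$ with coordinates $g^{i_1\ldots i_k}$, define
\[
\TT(y,g)=g^{(0)}y+\sum_{k=1}^N\sum_{i_1,\ldots,i_k}g^{i_1\ldots i_k}\,(V_{i_1}\cdots V_{i_k}\mathrm{Id})(y)\;.
\]
This map is linear in $g$, and $|\TT(y,g)|\le C|g|$ uniformly in $y$ when $g^{(0)}=0$. It sends each bracket of length at most $N$ of the generators of $\g$ to the corresponding bracket of the $V_i$ at $y$. The Euler estimate~\cite[Cor.~10.15]{FV10} states that the solution of~\eqref{eq:RDE} satisfies
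\begin{equation}\label{eq:Euler}
|\Y_t-\TT(\Y_s,\X_{s,t})|\le C\big((t-s)^\alpha\norm{\X}_{\aHol;[s,t]}\big)^{N+1}\;,
\end{equation}
where $C$ depends on $V$ and $\alpha$.

\begin{proposition}\label{prop:local}
Let $V$ be smooth and compactly supported on $\R^e$. For all $a\in\Xi(\Lambda)$, $x\in G$, $y_0\in\R^e$ and $t>0$, the restriction of the law of $\Y_t$ to the open set $D=\{y\mid\Lie_yV=\R^e\}$ is absolutely continuous.
\end{proposition}

\begin{proof}
Fix $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$. It suffices to show that the measure $\nu(f)=\E[\chi(\Y_t)f(\Y_t)]$ has a density. By compactness and Lemma~\ref{lem:lift}, we may assume that the brackets of $V$ of length at most $N$ span $\R^e$ at each point of $\supp\chi$. Constants may now depend on $V$ and $\chi$.

\emph{Step 1: shifting the Euler step.}
For $y\in\supp\chi$, the map $\TT(y,\cdot):\g\to\R^e$ is onto. Given $|v|\le1$, let $\xi=\xi(y,v)\in\g$ be the preimage of $v$ of least norm. It depends continuously on $(y,v)$ and satisfies $|\xi|\le C|v|$. Put $b=b(y,v)=\exp\xi$, so that $\norm b\le C|v|^{1/N}$ by~\eqref{eq:norms}. For $g\in G$, the identity $gb-g-\xi=(g-1)(b-1)+(b-1-\xi)$ gives
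\begin{equation}\label{eq:algebra}
|\TT(y,gb)-\TT(y,g)-v|\le C|v|\big(|g-1|+|v|\big)\;.
\end{equation}

\emph{Step 2: shifting $\nu$.}
Let $0<\eps\le t\wedge1$, $s=t-\eps$ and $g=\X_{s,t}$. By~\eqref{eq:Kolm} and~\eqref{eq:Euler},
\begin{equation}\label{eq:moments}
\E|g-1|\le C\eps^{1/2}\;,\qquad\E|\Y_t-\TT(\Y_s,g)|\le C\eps^{(N+1)/2}\;,
\end{equation}
and consequently $\E|\Y_t-\Y_s|\le C\eps^{1/2}$. For $f\in C^1_b(\R^e)$, consider
\[
\nu\big(f(\cdot+v)-f\big)=\E\big[\chi(\Y_t)\big(f(\Y_t+v)-f(\Y_t)\big)\big]\;.
\]
Replacing $\chi(\Y_t)$ by $\chi(\Y_s)$ costs at most $C\norm f_\infty\eps^{1/2}$. On the event $\Y_s\in\supp\chi$, set $b=b(\Y_s,v)$, and replace $\Y_t$ by $\TT(\Y_s,g)$ and $\Y_t+v$ by $\TT(\Y_s,gb)$. By~\eqref{eq:algebra} and~\eqref{eq:moments}, this costs at most
\[
C\norm{\nabla f}_\infty\big(\eps^{(N+1)/2}+|v|\eps^{1/2}+|v|^2\big)\;.
\]
Both $\Y_s$ and $b$ are determined by the path of $\X$ up to time $s$. The Markov property and Lemma~\ref{lem:shift} therefore bound what remains:
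\[
\big|\E\big[\chi(\Y_s)\big(f(\TT(\Y_s,gb))-f(\TT(\Y_s,g))\big)\big]\big|\le C\norm f_\infty\big(|v|^{1/N}\eps^{-1/2}\big)^\eta\;.
\]
Fix $\theta\in(\frac1{N+1},\frac1N)$ and, for small $r>0$, take $\eps^{1/2}=r^\theta$. Adding the three bounds, we obtain
\begin{equation}\label{eq:modulus}
\big|\nu\big(f(\cdot+v)-f\big)\big|\le Cr^\delta\big(\norm f_\infty+r\norm{\nabla f}_\infty\big)\;,\quad\forall\,|v|\le r\;,
\end{equation}
where $\delta=\min\{\theta,(N+1)\theta-1,\eta(1/N-\theta)\}>0$.

\emph{Step 3: mollification.}
Let $\rho$ be a smooth even probability density supported in the unit ball, and let $\rho_r=r^{-e}\rho(\cdot/r)$. For $r',r''\in\{r,r/2\}$, apply~\eqref{eq:modulus} to $f=\phi*\rho_{r'}$ with $\norm\phi_\infty\le1$, and integrate against $\rho_{r''}(v)\,dv$. Taking the supremum over $\phi$ gives
\[
\norm{\nu*\rho_{r'}*\rho_{r''}-\nu*\rho_{r'}}_{L^1}\le Cr^\delta\;.
\]
Thus $\nu*\rho_r$ and $\nu*\rho_{r/2}$ are both within $Cr^\delta$ of $\nu*\rho_r*\rho_{r/2}$. The sequence $\nu*\rho_{2^{-n}}$ is therefore Cauchy in $L^1$. Since it converges weakly to $\nu$, its limit is a density for $\nu$.
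\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $\psi$ be a diffeomorphism from some $\R^e$ onto an open subset of an orbit, and let $B\subset\R^e$ be the open unit ball. Choose compactly supported smooth vector fields $V$ which agree with $\psi^*W$ near $\bar B$. Suppose that $\ZZ_s\in\psi(B)$, and solve $d\Y=V(\Y)\,d\X$ forwards and backwards in time from $\Y_s=\psi^{-1}(\ZZ_s)$. By the chain rule for geometric rough paths and uniqueness of solutions,
\begin{equation}\label{eq:chart}
\ZZ=\psi(\Y)\text{ on every time interval containing $s$ on which $\Y$ stays in $\bar B$.}
\end{equation}
Every point of $\R^m$ lies in some $\psi(B)$. Hence the orbit containing $\ZZ_s$ is locally constant in $s$, and so is always $\OO$. Moreover, $\ZZ$ is continuous in the manifold topology of $\OO$.

Cover $\OO$ by countably many sets $\psi(B)$. By continuity, there are a.s.\ one such set and a rational $s\in[0,t)$ for which the event
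\[
E_{\psi,s}=\{\ZZ_u\in\psi(B)\text{ for all }u\in[s,t]\}
\]
occurs. On this event, \eqref{eq:chart} shows that $\Y$ cannot reach $\partial B$ during $[s,t]$, so that $\Y_t=\psi^{-1}(\ZZ_t)$.

Now let $A\subset\OO$ be a Borel null set. Then $B\cap\psi^{-1}(A)$ is Lebesgue-null, and $\Lie_yV=\R^e$ for all $y\in B$. The Markov property at time $s$ and Proposition~\ref{prop:local} give $\Prob[E_{\psi,s}\cap\{\ZZ_t\in A\}]=0$. Summing over $\psi$ and $s$ yields $\Prob[\ZZ_t\in A]=0$.
\end{proof}

\end{document}
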